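\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title{Qudit hypergraph states and their cut-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qudit hypergraph states are entangled across every cut that is crossed by a hyperedge. For graph states much more is known, since the amount of entanglement equals the cut-rank of the graph. In this paper we define a cut-rank for multi-hypergraphs, using the mixed second derivatives of the phase polynomial. We prove that it determines both the von Neumann entanglement entropy and the logarithm of the Schmidt rank up to constant factors, in every local dimension $d$, prime or composite. If $d$ has no prime factor below the largest cardinality $k$ of a crossing hyperedge, the factors depend only on $k$. Otherwise they also depend on a chromatic number, and qubit examples show that this is unavoidable. For a fixed multi-hypergraph, with $d$ running through the powers of any prime, the entropy equals the cut-rank up to a bounded additive term. Consequences for R\'enyi entropies, exact matrix product representations and the efficient estimation of entanglement are given.
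\end{abstract}

\maketitle

\section{INTRODUCTION}

Graph states are basic resources for one-way quantum computation~\cite{RB} and quantum error correction~\cite{SW}. One reason for their usefulness is that their entanglement can be read from the graph. Across any cut, the entanglement entropy and the logarithm of the Schmidt rank both equal the cut-rank, the rank of an off-diagonal block of the adjacency matrix~\cite{HEB}. References~\cite{Qu,Rossi} extended graph states to hypergraph states, and Refs.~\cite{Steinhoff,Xiong} extended these to qudits. A recent review is Ref.~\cite{Review}.

Xiong \emph{et al.}~\cite{Xiong} showed that two parts of a multi-hypergraph joined by a hyperedge carry entangled subsystems, so that connected multi-hypergraphs give genuinely entangled states. All genuinely entangled pure states are now known to be genuinely nonlocal in the nonsignaling sense~\cite{LSZ}. Quantitative results are more limited. Ghio \emph{et al.}~\cite{Ghio} for qubits, and Malpetti \emph{et al.}~\cite{Malpetti} for qudits, bounded the geometric measure of a connected hypergraph state from below by that of a single hyperedge. These bounds are sharp, but they do not grow with the size of the cut. Zhou and Hamma~\cite{ZH} studied random ensembles. Fajardo and Paraschiv~\cite{FP} gave lower bounds on the Schmidt rank of qubit hypergraph states from restrictions on which the phase becomes bilinear. To our knowledge, no counterpart of the cut-rank rule that bounds the entanglement from both sides has been available.

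In this paper we give such a rule. We attach to each cut a cut-rank $\CR$, which reduces to the usual one for graphs, and prove
\begin{equation}
c_-\,\CR\ \le\ \text{entanglement entropy}\ \le\ \log(\text{Schmidt rank})\ \le\ c_+\,\CR .
\end{equation}
The constants $c_\pm>0$ depend only on the largest cardinality of a crossing hyperedge and on a chromatic number, which is at most two when the prime factors of $d$ are at least that cardinality. We also show that $\CR$ gives the entropy up to an additive constant in high prime-power dimensions.

Several tools come from earlier work. The lower bound uses gate teleportation~\cite{GC} with degree reduction by random derivatives, in the spirit of Zhang's quantum protocol for XOR functions~\cite{Zhang}. The rank of the mixed Hessian is Abelson's lower bound on the exchange of real numbers in distributed computation~\cite{Abelson,LT}; our upper bound needs a statement in the opposite direction. Expanding a rank decomposition about a generic point is an idea from the study of tensor ranks~\cite{CM,MZ}. To return from large rings to $\mathbb Z_d$ we use reverse multiplication-friendly embeddings~\cite{CCXY,CRX,Escudero}. Similar constructions were applied to tensor ranks in Refs.~\cite{CY,MZ2}.

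The paper is arranged in the following way. Section~\ref{sec:2} fixes notation and defines the cut-rank. Section~\ref{sec:3} proves the two-sided bound and its corollaries. Section~\ref{sec:4} treats high prime powers and qubits. Section~\ref{sec:5} concludes, and two appendices contain auxiliary derivations.

\section{MULTI-HYPERGRAPHS AND THEIR CUT-RANK}
\label{sec:2}

This section recalls the states and introduces the quantity that controls their entanglement. Logarithms are to base 2.

\subsection{Preliminary: qudit hypergraph states and entanglement entropy}

Let $H=(V,E)$ be a multi-hypergraph with $N$ vertices and integer multiplicities $m_e$. With $\omega_d=e^{2\pi i/d}$, its $d$-level state is~\cite{Steinhoff,Xiong}
\begin{equation}
\ket{H_d}=d^{-N/2}\sum_{z\in\mathbb Z_d^N}\omega_d^{\sum_e m_e\prod_{v\in e}z_v}\ket z .
\end{equation}
Fix a cut $V=A\cup B$ and write $z=(x,y)$, where Alice holds $x$ and Bob holds $y$. A hyperedge is \emph{crossing} if it meets both $A$ and $B$. The other hyperedges act as local unitaries, so only the polynomial
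\begin{equation}
f(x,y)=\sum_{e\ \mathrm{crossing}}m_e\prod_{v\in e}z_v
\end{equation}
matters. We assume $f\ne0$ and let $k\ge2$ be its degree.

For an integer polynomial $F$, let $U_F\ket z=\omega_d^{F(z)}\ket z$ and $\ket F=U_F\ket{+}_d^{\otimes N}$. We write $S(\Psi)$ for the von Neumann entanglement entropy of a pure state across the cut, and $S(F)$ for that of $\ket F$. We put $S=S(f)$ and let $S_0$ be the logarithm of the Schmidt rank of $\ket f$, that is, of the rank of the matrix $(\omega_d^{f(x,y)})$. Clearly $S\le S_0$.

Three standard facts will be used. First, the entropy does not increase on average under local operations and classical communication (LOCC)~\cite{BBPS}. Second, for an integer matrix $G$,
\begin{equation}\label{eq:graph}
S(x^\tp Gy)=\log|\im_d G|,
\end{equation}
where $\im_dG$ is the image of $G$ modulo $d$. This is the cut-rank rule; it follows by a Fourier transform on Alice's side. Third, by the Chinese remainder theorem, $\ket f$ is locally equivalent to a tensor product over the prime powers $p^\mu$ in the factorization of $d$. Each factor is the $p^\mu$-level state of a multiple of $f$ by an integer prime to $p$. Both $S$ and $S_0$ are additive over these factors.

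For a prime $p$, let $W$ be the ring of $p$-adic integers and $W_\nu$ its unramified extension of degree $\nu$. Thus $W_\nu$ is a free $W$-module of rank $\nu$, and $W_\nu/pW_\nu$ is the field with $p^\nu$ elements. The $p$-adic valuation is denoted by $\val$. For a vector it is the least valuation of an entry.

\subsection{The cut-rank of a multi-hypergraph}

Define the $A\times B$ matrix of integer polynomials
\begin{equation}
\Gamma_{ab}(z)=\frac{\partial^2f}{\partial x_a\partial y_b}=\sum_{e\ni a,b}m_e\prod_{v\in e\setminus\{a,b\}}z_v .
\end{equation}
Let $r$ be its rank over the field $\mathbb Q(z)$. For $j\le r$, let $c_j$ be the greatest common divisor of all coefficients of all $j\times j$ minors. Put $c_0=1$ and $s_j=c_j/c_{j-1}$.

For each prime $p$, the fractions of integer polynomials whose denominator is nonzero modulo $p$ form a discrete valuation ring with prime element $p$. The Smith normal form over these rings shows that the $s_j$ are integers with $s_j\mid s_{j+1}$. It also gives, for each $p$,
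\begin{equation}\label{eq:smith}
\Gamma=TDT',\qquad D=\operatorname{diag}(s_1,\dots,s_r,0,\dots),
\end{equation}
where $T,T'$ are invertible over $\mathbb Z[z,1/g]$ for some polynomial $g\not\equiv0\pmod p$. We define the \emph{cut-rank} as
\begin{equation}
\CR=\sum_{j=1}^r\log\frac{d}{\gcd(d,s_j)} .
\end{equation}
For a graph, $\Gamma$ is constant and $\CR$ is the right side of Eq.~\eqref{eq:graph}. For prime $d$, $\CR/\log d$ is the rank of $\Gamma$ over $\mathbb F_d(z)$. In general $\CR$ is additive over the prime-power factors of $d$, and it does not change when $f$ is multiplied by an integer prime to $d$.

One more parameter is needed. Let $p_0$ be the least prime factor of $d$. Call a coloring of $V$ \emph{admissible} if no crossing hyperedge contains $p_0$ vertices of the same color, and let $\chi$ be the least number of colors in such a coloring. If $p_0>k$, then $\chi=1$. If $p_0=k$, coloring by the two sides gives $\chi\le2$. In any dimension, $\chi$ is bounded when the hyperedge cardinalities and vertex degrees are bounded, and $\chi\le k$ for $k$-partite hypergraphs. We fix an admissible coloring with $\chi$ colors. For a vector $u$, we write $u^{[i]}$ for the vector obtained by setting to zero all entries whose color is not $i$.

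\section{RELATION BETWEEN CUT-RANK AND ENTANGLEMENT: LOWER AND UPPER BOUNDS}
\label{sec:3}

The main result of this section is Theorem~\ref{thm:1}. Five lemmas prepare for it: the first three give the lower bound and the last two give the upper bound. In the lemmas $d=p^\mu$ is a prime power, and the coloring is admissible for $p$.

\begin{lemma}\label{lem:gate}
Let $F$ be an integer polynomial of degree at most $k$. For every pure state $\Psi$ of the $N$ qudits and arbitrary local ancillas,
\begin{equation}
S(U_F\Psi)\le S(\Psi)+(2^{k-1}-1)\,S(F).
\end{equation}
\end{lemma}

\begin{proof}
For $k=1$ the gate is local. Let $k\ge2$ and give the parties $\Psi\otimes\ket F$. They locally subtract each qudit of $\Psi$ from the corresponding qudit of $\ket F$, and measure the difference. The outcome $w\in\mathbb Z_d^N$ is uniform, and the remaining state is $U_{F_w}\Psi$ with $F_w(z)=F(z+w)$. Hence
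\begin{equation}\label{eq:tele}
\mathbb E_w\,S(U_{F_w}\Psi)\le S(\Psi)+S(F).
\end{equation}
Complex conjugation gives $S(-F)=S(F)$. Taking $\Psi=\ket{-F}$ in Eq.~\eqref{eq:tele} therefore gives $\mathbb E_wS(F-F_w)\le2S(F)$.

Now $U_F=U_{F-F_w}U_{F_w}$, and $F-F_w$ has degree at most $k-1$. By induction,
\begin{equation}
S(U_F\Psi)\le S(U_{F_w}\Psi)+(2^{k-2}-1)\,S(F-F_w).
\end{equation}
Averaging over $w$ proves the claim.
\end{proof}

Lemma~\ref{lem:gate} says that no input lets the gate create much more entanglement than the uniform input does. We now use the gate to build the graph state with matrix $\Gamma(z)$.

\begin{lemma}\label{lem:tangent}
For every $z\in\mathbb Z^N$, $\log|\im_d\Gamma(z)|\le2^{7k}\chi^2S$.
\end{lemma}

\begin{proof}
Put $\ell=\min(k-1,p-1)$ and $L=\operatorname{lcm}(1,\dots,\ell)$. Then $L$ is prime to $p$, and $L\le4^\ell$~\cite{Hanson}. By Lagrange interpolation, a polynomial $P$ of degree at most $\ell$ satisfies
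\begin{equation}
L\,P'(0)=\sum_{\lambda=1}^\ell n_\lambda\,[P(\lambda)-P(0)],\qquad n_\lambda=(-1)^{\lambda-1}\frac L\lambda\binom\ell\lambda .
\end{equation}
The $n_\lambda$ are integers with $\sum_\lambda|n_\lambda|\le8^\ell$.

For vectors $u$ on $A$ and $v$ on $B$, the polynomial $f(x+\lambda u^{[i]},y+\lambda'v^{[j]})$ has degree at most $\ell$ in each of $\lambda$ and $\lambda'$. Applying the formula in both variables and summing over colors gives
\begin{equation}
L^2\,u^\tp\Gamma(z)v=\sum_{i,j=1}^\chi\ \sum_{\lambda,\lambda'=1}^\ell n_\lambda n_{\lambda'}\,f(x+\lambda u^{[i]},y+\lambda'v^{[j]})+\text{terms in $u$ alone or $v$ alone}.
\end{equation}
Each phase in the sum can be applied by computing the two arguments locally, applying $U_{\pm f}$, and uncomputing. So the graph state with matrix $L^2\Gamma(z)$ is obtained from a product state by local unitaries and at most $\chi^28^{2\ell}$ gates $U_{\pm f}$. Equation~\eqref{eq:graph} and Lemma~\ref{lem:gate} finish the proof.
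\end{proof}

The cut-rank describes a generic point, whereas Lemma~\ref{lem:tangent} concerns integer points. The two are compared next.

\begin{lemma}\label{lem:points}
$\CR\le2^{4k}\chi^{k-2}\max_{z\in\mathbb Z^N}\log|\im_d\Gamma(z)|$.
\end{lemma}

\begin{proof}
Let $j$ be the number of the $s_i$ that are not divisible by $d$. We may assume $j\ge1$. Then
\begin{equation}
\CR=(j\mu-\val c_j)\log p\ge j\log p .
\end{equation}
Choose a $j\times j$ minor $P$ that has a coefficient of valuation $\val c_j$. Its degree is at most $(k-2)j$. Choose $\nu\le k$ with $q=p^\nu\ge k$. By Appendix~\ref{app:A}, some $z\in W_\nu^N$ satisfies
\begin{equation}\label{eq:fixed}
\val P(z)\le\val c_j+\frac{\deg P}{q-1}\le\val c_j+\frac{k-2}{k-1}\,j .
\end{equation}
Let $\Lambda=W_\nu/dW_\nu$. The Smith form of the corresponding submatrix shows that the image of $\Gamma(z)$ over $\Lambda$ has at least $q^{j\mu-\val P(z)}$ elements. Thus
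\begin{equation}\label{eq:ext}
\log|\im_\Lambda\Gamma(z)|\ge\nu\CR/(k-1).
\end{equation}

Modulo $d$, write $z=\sum_{a=1}^\nu\theta_az_{(a)}$, with a basis $\theta_a$ of $W_\nu$ over $W$ and integer vectors $z_{(a)}$. Consider $\Gamma\big(\sum_{i,a}\lambda_{ia}z_{(a)}^{[i]}\big)$ as a polynomial in the $\nu\chi$ variables $\lambda_{ia}$. It has total degree at most $k-2$, and degree less than $p$ in each variable. Newton's interpolation formula for it therefore involves only denominators prime to $p$. Setting $\lambda_{ia}=\theta_a$ expresses $\Gamma(z)$ as a $\Lambda$-linear combination of at most $\binom{\nu\chi+k-2}{k-2}$ values of $\Gamma$ at integer points.

For an integer matrix $G$ we have $|\im_\Lambda G|=|\im_dG|^\nu$. The logarithm of the size of the image is subadditive under sums of matrices. Equation~\eqref{eq:ext} now gives the claim, because
\begin{equation}
(k-1)\binom{\nu\chi+k-2}{k-2}\le(k-1)\frac{(2k\chi)^{k-2}}{(k-2)!}\le2^{4k}\chi^{k-2}.
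\end{equation}
\end{proof}

For the upper bound we construct a classical conversation after which $f$ splits into a term known to Alice and a term known to Bob. It is convenient to work over a general commutative ring $\Lambda$.

Call $z^0=(x^0,y^0)\in\Lambda^N$ \emph{regular} if $\Gamma=TDT'$, where $D$ is a constant matrix, $T$ and $T'$ are invertible over $\Lambda[z,1/g]$, and $g(z^0)$ is a unit. Put $\Gamma_0=\Gamma(z^0)$. Fix a preimage of each element of $\im\Gamma_0$ and of each element of $\im\Gamma_0^\tp$.

Suppose that $\ell!$ is a unit in $\Lambda$. Introduce three variables $t_i,\sigma_i,\tau_i$ for each color. Let $\mathcal A$ be the polynomial ring in these variables over $\Lambda$, modulo all monomials whose degree in some triple $(t_i,\sigma_i,\tau_i)$ exceeds $\ell$. Let $\mm$ be the nilpotent ideal generated by the variables. The inputs $x\in\Lambda^A$ and $y\in\Lambda^B$ are encoded as
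\begin{equation}
X=x^0+\sum_it_i(x-x^0)^{[i]},\qquad Y=y^0+\sum_it_i(y-y^0)^{[i]} .
\end{equation}
The conversation starts from $X_0=x^0$ and $Y_0=y^0$. In round $j\ge1$, Alice and Bob announce the coefficients of the monomials of degree $j$ in, respectively,
\begin{equation}
\nabla_yf(X,Y_{j-1})-\nabla_yf(X_{j-1},Y_{j-1}),\qquad \nabla_xf(X_{j-1},Y)-\nabla_xf(X_{j-1},Y_{j-1}).
\end{equation}
Replacing the announced vectors by their fixed preimages under $\Gamma_0^\tp$ and $\Gamma_0$ gives homogeneous polynomials $\xi(t)$ and $\eta(t)$ of degree $j$. Both parties then set $X_j=X_{j-1}+\xi$ and $Y_j=Y_{j-1}+\eta$.

\begin{lemma}\label{lem:protocol}
If $z^0$ is regular, Alice's announced vectors lie in $\im\Gamma_0^\tp$ and Bob's lie in $\im\Gamma_0$, so the conversation is well defined. For every $h\ge0$,
\begin{gather}
\nabla_yf(X,Y_h)\equiv\nabla_yf(X_h,Y_h),\quad\nabla_xf(X_h,Y)\equiv\nabla_xf(X_h,Y_h)\pmod{\mm^{h+1}},\label{eq:stat}\\
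f(X,Y)\equiv f(X,Y_h)+f(X_h,Y)-f(X_h,Y_h)\pmod{\mm^{2h+2}}.\label{eq:split}
\end{gather}
\end{lemma}

\begin{proof}
(i) \emph{Two observations.} The operators $\delta_i=\sigma_i\,\partial/\partial\sigma_i$ and $\epsilon_i=\tau_i\,\partial/\partial\tau_i$ are derivations of $\mathcal A$. They multiply each monomial by an exponent, which is either zero or a unit. This gives:

(a) If for all $i$ the degree-$j$ coefficients of $\delta_i\varphi$ lie in a given $\Lambda$-submodule, then so do those of $\varphi-\varphi|_{\sigma=0}$. The same holds for $\epsilon_i$ and $\tau$.

The factorization $\Gamma=TDT'$ can be evaluated at any $z\in\mathcal A^N$ with $z\equiv z^0\pmod\mm$. For such $z$:

(b) If $\Gamma(z)^\tp w\in\mm^j$, then $w=w_0+w_1$ with $\Gamma(z)^\tp w_0=0$ and $w_1\in\mm^j$. The same holds for $\Gamma(z)$.

Indeed, $D^\tp T^\tp w\in\mm^j$. Since $D$ is constant, $D^\tp$ annihilates the part of $T^\tp w$ of degree less than $j$. Let $T^\tp w_0$ be that part.

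(ii) \emph{Paths with constant gradient.} We show by induction on $j$ that round $j$ is well defined and that there are vectors $\gamma(t,\sigma)$ and $\beta(t,\tau)$ with
\begin{equation}\label{eq:paths}
\begin{aligned}
\gamma|_{\sigma=0}&=X_j,&\gamma|_{\sigma=t}&=X,&\delta_i\nabla_yf(\gamma,Y_j)&\in\mm^{j+1},\\
\beta|_{\tau=0}&=Y_j,&\beta|_{\tau=t}&=Y,&\epsilon_i\nabla_xf(X_j,\beta)&\in\mm^{j+1}
\end{aligned}
\end{equation}
for all $i$. For $j=0$, let $\gamma$ be $X$ with $t$ replaced by $\sigma$, and let $\beta$ be $Y$ with $t$ replaced by $\tau$.

Suppose that Eq.~\eqref{eq:paths} holds for $j-1$, and put $\varphi=\nabla_yf(\gamma,Y_{j-1})-\nabla_yf(X_{j-1},Y_{j-1})$. Then
\begin{equation}
\delta_i\varphi=\Gamma(\gamma,Y_{j-1})^\tp\delta_i\gamma\in\mm^j .
\end{equation}
By (b), the degree-$j$ coefficients of $\delta_i\varphi$ lie in $\im\Gamma_0^\tp$. By (a),
\begin{equation}
\varphi\equiv\Gamma_0^\tp w(t,\sigma)\pmod{\mm^{j+1}},
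\end{equation}
where $w$ is homogeneous of degree $j$ and $w(t,0)=0$. Setting $\sigma=t$ shows that Alice announces the coefficients of $\Gamma_0^\tp w(t,t)$. So $\xi$ is defined, and $\Gamma_0^\tp\xi(t)=\Gamma_0^\tp w(t,t)$. Bob's announcement is treated in the same way. Put
\begin{equation}
\gamma'=\gamma-w(t,\sigma)+\xi(t)+\big[w(\sigma,\sigma)-\xi(\sigma)\big].
\end{equation}
Then $\gamma'|_{\sigma=0}=X_j$ and $\gamma'|_{\sigma=t}=X$, and $\Gamma_0^\tp$ annihilates the bracket. Since $\gamma'-\gamma$ and $\eta$ lie in $\mm^j$, a first-order Taylor expansion gives
\begin{equation}
\nabla_yf(\gamma',Y_j)\equiv\nabla_yf(X_{j-1},Y_{j-1})+\Gamma_0^\tp\xi(t)+\nabla_y^2f(z^0)\,\eta(t)\pmod{\mm^{j+1}} .
\end{equation}
The right side does not involve $\sigma$, so $\gamma'$ has the required properties. The new $\beta$ is constructed symmetrically. This completes the induction. Equation~\eqref{eq:stat} follows from Eq.~\eqref{eq:paths} and (a).

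(iii) \emph{The mixed part vanishes.} Take $\gamma$ and $\beta$ for $j=h$, and evaluate $\Gamma$ at $(\gamma,\beta)$. Put
\begin{equation}
\Phi_i=\Gamma^\tp\delta_i\gamma=\delta_i\nabla_yf(\gamma,\beta),\qquad\Phi'_l=\Gamma\,\epsilon_l\beta=\epsilon_l\nabla_xf(\gamma,\beta).
\end{equation}
By Eq.~\eqref{eq:paths}, $\Phi_i|_{\tau=0}$ and $\Phi'_l|_{\sigma=0}$ lie in $\mm^{h+1}$. We claim that all $\Phi_i$ and $\Phi'_l$ lie in $\mm^{h+1}$.

Differentiating $\Gamma=TDT'$ with respect to $z_v$ gives $\partial_v\Gamma=P_v\Gamma+\Gamma Q_v$, where $P_v=(\partial_vT)T^{-1}$ and $Q_v=T'^{-1}\partial_vT'$. Suppose that all $\Phi_i$ and $\Phi'_l$ lie in $\mm^n$ for some $n\le h$, as they do for $n=0$. For $b\in B$, the symmetry of third derivatives gives
\begin{equation}
\epsilon_l(\Phi_i)_b=(\delta_i\gamma)^\tp(\partial_b\Gamma)\,\epsilon_l\beta=(\delta_i\gamma)^\tp P_b\Phi'_l+\Phi_i^\tp Q_b\,\epsilon_l\beta .
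\end{equation}
This lies in $\mm^{n+1}$, because $\delta_i\gamma$ and $\epsilon_l\beta$ lie in $\mm$. By (a), $\Phi_i\in\mm^{n+1}$. Symmetrically $\Phi'_l\in\mm^{n+1}$, and the claim follows by induction on $n$.

By (b), each of $\delta_i\gamma$ and $\epsilon_l\beta$ is a kernel vector plus a vector in $\mm^{h+1}$. Therefore
\begin{equation}
\delta_i\epsilon_lf(\gamma,\beta)=(\delta_i\gamma)^\tp\Gamma\,\epsilon_l\beta\in\mm^{2h+2}.
\end{equation}
Modulo $\mm^{2h+2}$, no monomial of $f(\gamma,\beta)$ then contains both a $\sigma$ and a $\tau$. Thus $f(\gamma,\beta)\equiv f(\gamma,Y_h)+f(X_h,\beta)-f(X_h,Y_h)$. Setting $\sigma=\tau=t$ gives Eq.~\eqref{eq:split}.
\end{proof}

Regular points need not exist over $\mathbb Z_d$, but they do exist over large extensions. The next lemma lets us pay for the extension by handling many copies of the state at once. It is a form of the embeddings of Refs.~\cite{CCXY,CRX,Escudero}, and Appendix~\ref{app:B} derives it with the constant that we use.

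\begin{lemma}\label{lem:pack}
There is a sequence of pairs $(n,\nu)$ with $n,\nu\to\infty$ and $\limsup\nu/n\le6k$ for which there exist $W$-linear maps $\enc:W^n\to W_\nu$ and $\dec:W_\nu\to W$ with
\begin{equation}\label{eq:pack}
\dec\big(\enc(w_1)\cdots\enc(w_j)\big)=\sum_{i=1}^nw_{1,i}\cdots w_{j,i}\qquad(1\le j\le k).
\end{equation}
\end{lemma}

We are now ready for the main theorem.

\begin{theorem}\label{thm:1}
For every multi-hypergraph, every cut and every dimension $d\ge2$,
\begin{equation}\label{eq:main}
(2^{11}\chi)^{-k}\,\CR\ \le\ S\ \le\ S_0\ \le\ 12kM\,\CR,\qquad M=\binom{\chi+\lfloor k/2\rfloor}{\lfloor k/2\rfloor}-1 .
\end{equation}
If no prime factor of $d$ is smaller than $k$, then $\chi\le2$ and both constants are controlled by $k$ alone. If all prime factors exceed $k$, then $2^{-11k}\CR\le S\le S_0\le6k^2\CR$.
\end{theorem}

\begin{proof}
The quantities $S$, $S_0$ and $\CR$ are additive over the prime-power factors of $d$, and the coloring is admissible for each factor. So we may assume $d=p^\mu$. The lower bound is the combination of Lemmas~\ref{lem:tangent} and~\ref{lem:points}.

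For the upper bound, take $(n,\nu)$ from Lemma~\ref{lem:pack} and put $\Lambda=W_\nu/dW_\nu$. For large $\nu$, the polynomial $g$ of Eq.~\eqref{eq:smith} has a nonzero value over $\mathbb F_{p^\nu}$. This gives a regular point $z^0\in\Lambda^N$, and
\begin{equation}
|\im\Gamma_0|=|\im\Gamma_0^\tp|=|\im_\Lambda D|=2^{\nu\CR}.
\end{equation}
Run $h=\lfloor k/2\rfloor$ rounds of the conversation with $\ell=p-1$. Each party announces at most $M$ vectors, one for each monomial in $t$ of degree $1,\dots,h$. So there are at most $2^{2M\nu\CR}$ transcripts. The inputs that produce a given transcript form a rectangle, that is, a product of a set of $x$'s and a set of $y$'s.

The polynomial $f(X,Y)$ has total degree at most $k\le2h+1$. By admissibility, it has degree at most $p-1$ in each $t_i$. Hence $f(x,y)$ is the sum of its coefficients of degree at most $k$, computed in $\mathcal A$. On each rectangle, $X_h$ and $Y_h$ are fixed, so Eq.~\eqref{eq:split} writes $f(x,y)$ as a function of $x$ plus a function of $y$. The matrix $(\omega_d^{\dec f(x,y)})$, indexed by $\Lambda^A\times\Lambda^B$, therefore has rank one on each rectangle. Its total rank is at most $2^{2M\nu\CR}$.

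Given $z^{(1)},\dots,z^{(n)}\in\mathbb Z_d^N$, put $z_v=\enc(z^{(1)}_v,\dots,z^{(n)}_v)$. Equation~\eqref{eq:pack} gives $\dec f(z)=\sum_if(z^{(i)})$. Thus the $n$th tensor power of $(\omega_d^{f(x,y)})$ is obtained from the above matrix by selecting rows and columns. It follows that $nS_0\le2M\nu\CR$. Letting $n\to\infty$ proves Eq.~\eqref{eq:main}. For $\chi=1$ we have $M=\lfloor k/2\rfloor$, which gives the last statement.
\end{proof}

If $d$ is a prime larger than both $k$ and $(k-2)r$, the upper bound improves to $S_0\le k\CR$. In this case a largest nonzero minor of $\Gamma$ modulo $d$ has degree less than $d$, so it is nonzero at some point of $\mathbb F_d^N$. That point is regular, and no extension is needed.

Theorem~\ref{thm:1} has three immediate consequences. The first contains the connectivity theorem of Ref.~\cite{Xiong}.

\begin{corollary}
The entropy satisfies $S\ge(2^{11}\chi)^{-k}\log[d/\gcd(d,s_1)]$, where $s_1$ is the greatest common divisor of the crossing multiplicities. In particular, if the hyperedges with $m_e\not\equiv0\pmod d$ connect $V$, then $\ket{H_d}$ is genuinely entangled.
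\end{corollary}

\begin{proof}
The coefficients of the entries of $\Gamma$ are the crossing multiplicities, which identifies $s_1$. Keep only the first term of $\CR$.
\end{proof}

\begin{corollary}\label{cor:2}
For bounded $k$ and $\chi$, all R\'enyi entanglement entropies of order $0\le\alpha\le1$ agree up to a constant factor. If the qudits are placed on a line and these bounds hold with $S\le S^*$ at each of the $N-1$ cuts, then $\ket{H_d}$ is exactly a matrix product state of bond dimension $2^{O(S^*)}$.
\end{corollary}

\begin{proof}
These entropies lie between $S$ and $S_0\le12kM(2^{11}\chi)^kS$. The bond dimension needed at a cut is the Schmidt rank~\cite{Vidal}.
\end{proof}

The range of $\alpha$ cannot be enlarged. For prime $d$ and $f=x_0\sum_{i=1}^nx_iy_i$, we have $\CR=n\log d$. However, the branch $x_0=0$ is a product state of weight $1/d$, so the entropy of order $\alpha>1$ is at most $\frac{\alpha}{\alpha-1}\log d$.

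\begin{corollary}
For prime $d$ and bounded $k$ and $\chi$, both $S$ and $S_0$ can be approximated within a constant factor by a randomized algorithm whose running time is polynomial in $N$, $\log d$ and the size of the list of hyperedges.
\end{corollary}

\begin{proof}
Evaluate $\Gamma$ at a random point over an extension of $\mathbb F_d$ with at least $3kN$ elements, and compute the rank. A largest nonzero minor has degree at most $kN$. By the Schwartz--Zippel lemma, the result equals $\CR/\log d$ with probability at least $2/3$.
\end{proof}

\section{SHARPNESS OF THE CUT-RANK RULE}
\label{sec:4}

We next examine the constants in Theorem~\ref{thm:1}. For the entropy, they can be replaced asymptotically by one in high prime-power dimensions. For qubits, their dependence on $\chi$ cannot be removed.

\subsection{The prime-power-dimensional case}

Fix the integer multiplicities and let $d$ vary. Choose a nonzero $r\times r$ minor $\Delta$ of $\Gamma$, and let $c$ be its leading coefficient in lexicographic order. Write $\operatorname{rad}d$ for the product of the distinct primes dividing $d$. No coloring is needed in the following theorem.

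\begin{theorem}\label{thm:2}
For every $d\ge2$,
\begin{equation}\label{eq:asym}
|S-r\log d|\le2N\big[\log|c|+(r(k-2)+1)\log\operatorname{rad}d\big].
\end{equation}
In particular, for every prime $p$, including $p=2$, we have $S=r\log d+O(1)=\CR+O(1)$ as $d=p^\mu\to\infty$.
\end{theorem}

\begin{proof}
First let $d=p^\mu$. Multiplying $f$ by an integer prime to $p$ changes none of the valuations below. Write $x=(x',x'')$ and $y=(y',y'')$, so that $\Delta=\det\Gamma'$ for the block $\Gamma'$ belonging to $x'$ and $y'$. Put $s=\val\Delta(z)$, and let $\bar s$ be its mean for uniform $z\in W^N$. Appendix~\ref{app:A} gives
\begin{equation}\label{eq:mean}
\bar s\le\val c+r(k-2)/(p-1).
\end{equation}
If the base-$p$ digits of all coordinates of $z$ are read from the lowest upward, then $s$ is known after $s+1$ digits of each. Also, $p^s\Gamma'(z)^{-1}$ has entries in $W$.

(i) \emph{Lower bound.} The parties measure and exchange digits until $s$ is known or no digits remain. They then measure $x''$ and $y''$. Suppose that $\mu\ge3s+2$. The remaining state is a uniform superposition, with phase $f$, over the $x'$ and $y'$ in fixed residue classes modulo $p^{s+1}$.

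Take two such values $x'$ and $\tilde x'$ with $j=\val(x'-\tilde x')\le\mu-2s-2$. The polynomial $\varphi(y')=p^{-j}[f(x,y)-f(\tilde x,y)]$ has integer coefficients. Since $j\ge s+1$,
\begin{equation}
\nabla\varphi\equiv\Gamma'^{\,\tp}p^{-j}(x'-\tilde x')\not\equiv0\pmod{p^{s+1}}
\end{equation}
throughout the residue class of $y'$. Put $b=\mu-j-s-1\ge s+1$. The shift $y'\to y'+p^bu$ preserves this class and changes $p^j\varphi$ by $p^{\mu-s-1}\nabla\varphi\cdot u$ modulo $d$. Averaging over $u$ gives $\sum_{y'}\omega_d^{p^j\varphi(y')}=0$.

Hence Bob's vectors conditioned on $x'$ and $\tilde x'$ are orthogonal unless $x'\equiv\tilde x'\pmod{p^{\mu-2s-1}}$. The purity of the reduced state is at most the probability of this congruence, which is $p^{-r(\mu-3s-2)}$. So the entropy is at least $r(\mu-3s-2)\log p$. This bound holds trivially when $\mu<3s+2$. Averaging over outcomes gives
\begin{equation}\label{eq:low2}
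S\ge r(\mu-3\bar s-2)\log p .
\end{equation}

(ii) \emph{A short conversation.} For classical inputs $z\in\{0,\dots,d-1\}^N$, the parties first exchange $\min(\mu,2s+1)$ digits of every coordinate. If this reveals $z$, they stop. Otherwise they know an integer point $z^0\equiv z\pmod{p^{2s+1}}$. Put $\Gamma'_0=\Gamma'(z^0)$, $x_\xi=x^0+(\xi,0)$ and $y_\eta=y^0+(\eta,0)$. Consider the map
\begin{equation}\label{eq:map}
\begin{aligned}
\xi&\mapsto\xi+(\Gamma_0'^{\,\tp})^{-1}\big[\nabla_{y'}f(x,y_\eta)-\nabla_{y'}f(x_\xi,y_\eta)\big],\\
\eta&\mapsto\eta+(\Gamma'_0)^{-1}\big[\nabla_{x'}f(x_\xi,y)-\nabla_{x'}f(x_\xi,y_\eta)\big].
\end{aligned}
\end{equation}
The right sides are polynomials in $(z-z^0,\xi,\eta)$ with coefficients in $p^{-s}W$. They have no constant term, and their linear terms involve only $z-z^0$. So the map sends $p^{s+1}W^{2r}$ into itself and raises the valuation of differences by at least one. It has a unique fixed point $(\xi^*,\eta^*)$ there. We claim that
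\begin{equation}\label{eq:exact}
f(x,y)=\Theta(\xi^*,\eta^*),\qquad\Theta(\xi,\eta)=f(x,y_\eta)+f(x_\xi,y)-f(x_\xi,y_\eta).
\end{equation}

To prove this, replace $z-z^0$ by $t(z-z^0)$. The same contraction argument applies in the complete ring of power series in $t$ over $W$ whose coefficients tend to zero. It gives a fixed point $(\xi(t),\eta(t))$ that vanishes at $t=0$ and equals $(\xi^*,\eta^*)$ at $t=1$.

Apply Lemma~\ref{lem:protocol} with $\Lambda=\mathbb Q_p$, one color and $\ell=2h+1$. The point $z^0$ is regular with $g=\Delta$, because $\Gamma$ has rank $r$ and block elimination with pivot $\Gamma'$ leaves zero. We choose all preimages to be supported on the primed coordinates. By Eq.~\eqref{eq:stat}, $X_h$ and $Y_h$ solve the fixed-point equations modulo $t^{h+1}$. These equations determine the coefficients of a solution without constant term recursively. So $X_h\equiv x_{\xi(t)}$ and $Y_h\equiv y_{\eta(t)}$ modulo $t^{h+1}$. Since $h$ is arbitrary, Eq.~\eqref{eq:split} gives the $t$-dependent version of Eq.~\eqref{eq:exact} as an identity of power series. Setting $t=1$ proves the claim.

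The polynomial $\Theta$ has integer coefficients and is stationary at $(\xi^*,\eta^*)$. To evaluate it modulo $d$, it is therefore enough to know $(\xi^*,\eta^*)$ modulo $p^{\lceil\mu/2\rceil}$. Given this point modulo $p^j$ with $j\ge s+1$, Alice obtains the next digits of $\xi^*$ from the first line of Eq.~\eqref{eq:map}, and Bob obtains those of $\eta^*$ from the second. They announce these digits and repeat, using at most $r(\mu+1)$ digits in all.

Given the full transcript $\pi$, $f$ is a function of $x$ plus a function of $y$ modulo $d$. The transcripts form a prefix-free code. For uniform inputs, the Shannon entropy of $\pi$ is thus at most $[N(2\bar s+1)+r(\mu+1)]\log p$.

(iii) \emph{Upper bound.} Attach to each basis vector of $\ket f$ one copy of its transcript on each side, padded with blank messages to a common length. By (ii), the resulting state has the Schmidt decomposition
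\begin{equation}
\sum_\pi\sqrt{\Pr(\pi)}\ \ket{a_\pi,\pi}\,\ket{b_\pi,\pi}.
\end{equation}
Its entanglement is the Shannon entropy of $\pi$. The copies can be erased by LOCC, starting with the last message. The receiver of a message measures his or her copy in the Fourier basis. The sender cancels the resulting phase, and then uncomputes the other copy from the input and the earlier messages. This produces $\ket f$, so
\begin{equation}\label{eq:up2}
S\le[r(\mu+1)+N(2\bar s+1)]\log p .
\end{equation}

Since $r\le N/2$, Eqs.~\eqref{eq:low2} and~\eqref{eq:up2} give $|S-r\log d|\le2N(\bar s+1)\log p$. For general $d$, summing over its prime-power factors and using Eq.~\eqref{eq:mean} proves Eq.~\eqref{eq:asym}. Finally, $0\le r\log d-\CR\le\log c_r$ by the definition of $\CR$.
\end{proof}

\subsection{The qubit case}

Theorem~\ref{thm:1} has constants controlled by $k$ alone whenever $p_0\ge k$. This already fails for $p_0=2$ and $k=3$.

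\begin{proposition}\label{prop:1}
For qubit hypergraph states with $k=3$, both $S/\CR$ and $\CR/S_0$ are unbounded.
\end{proposition}

\begin{proof}
For each pair $\{i,j\}\subset\{1,\dots,n\}$, give Alice a qubit $x_{ij}$ and Bob a qubit $y_{ij}$. Put $u_i=\sum_{j\ne i}x_{ij}$, and define modulo 2
\begin{equation}
f_1=\sum_{i<j}y_{ij}\,(u_iu_j-x_{ij}^2),\qquad f_2=f_1+\sum_{i<j}x_{ij}y_{ij}.
\end{equation}
The forms $u_i$ and $u_j$ share only the variable $x_{ij}$. So both polynomials are multilinear and describe hypergraphs.

Modulo 2, the columns of $\Gamma$ for $f_1$ are $u_i\nabla u_j+u_j\nabla u_i$. They lie in the span of the $n$ vectors $\nabla u_i$, so $\CR(f_1)\le n$. The matrix for $f_2$ differs by the identity, so $\CR(f_2)\ge\binom n2-n$.

On bits, $x_{ij}^2=x_{ij}$. Hence $f_2=\sum y_{ij}u_iu_j$ depends on $x$ only through the $n$ bits $u_i$, and $S_0(f_2)\le n$. A Fourier transform on Bob's side shows that $S(f_1)$ is the Shannon entropy of the string $(u_iu_j+x_{ij})_{i<j}$ for uniform $x$. This string and the $n$ bits $u_i$ together determine $x$. Therefore $S(f_1)\ge\binom n2-n$.
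\end{proof}

\subsection{Discussion}

In many cases $r$ has a direct combinatorial meaning. Let $I_A$ and $I_B$ be the incidence matrices between the crossing hyperedges and the vertices of $A$ and $B$, with one column per hyperedge. Then
\begin{equation}
\operatorname{diag}(x)\,\Gamma\,\operatorname{diag}(y)=I_A\,\operatorname{diag}\Big(m_e\prod_{v\in e}z_v\Big)\,I_B^\tp .
\end{equation}
Suppose that the incidence vectors of the crossing hyperedges on $V$ are linearly independent over $\mathbb Q$. Different sets of hyperedges then contribute different monomials to the Cauchy--Binet expansion of a minor. So $r$ is the largest size of a set of crossing hyperedges whose columns are independent in both $I_A$ and $I_B$. By Theorem~\ref{thm:2}, this number is the entanglement in units of $\log d$ in high prime-power dimensions.

We have not optimized the constants of Theorem~\ref{thm:1}. For a single hyperedge, the exact results of Refs.~\cite{Steinhoff,Ghio,Malpetti} are more precise. The gain here is that the lower and upper bounds match up to a constant factor for cuts of any size.

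\section{CONCLUSIONS}
\label{sec:5}

We have extended the cut-rank rule from graph states to qudit hypergraph states. The rule replaces the qualitative statement that connected parts are entangled by matching lower and upper bounds on the entanglement entropy and the logarithm of the Schmidt rank. It holds in every dimension, with constants that depend only on the hyperedge cardinality and, in the presence of small prime factors, on a chromatic number. For a fixed multi-hypergraph in high prime-power dimensions, it gives the entropy up to an additive constant.

Some questions are not settled here. Theorem~\ref{thm:2} gives no information as $d$ grows through the primes, and we do not know whether $S/\log d$ tends to $r$ in that limit. Proposition~\ref{prop:1} shows that qubit hypergraphs of unbounded chromatic number need a different invariant, although it does not exclude a version of Corollary~\ref{cor:2} without $\chi$. The best dependence of the constants on $k$ also remains to be determined.

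\appendix

\section{Derivation of Equations \eqref{eq:fixed} and \eqref{eq:mean}}
\label{app:A}

Equation~\eqref{eq:fixed} is a classical bound on fixed divisors of polynomials; see Ref.~\cite{Bhargava}. We include a proof. Choose representatives $a_0=0,a_1,\dots,a_{q-1}\in W_\nu$ of the residue field. For $n=\sum_in_iq^i$ in base $q$, put $a_n=\sum_ia_{n_i}p^i$. Define
\begin{equation}
b_n(z)=\prod_{j<n}(z-a_j),\qquad\kappa(n)=\sum_{i\ge1}\lfloor n/q^i\rfloor\le\frac n{q-1}.
\end{equation}
Every residue class modulo $p^i$ contains at least $\lfloor n/q^i\rfloor$ of $a_0,\dots,a_{n-1}$, and the class of $a_n$ contains exactly that many. So $\val b_n(z)\ge\kappa(n)$ on $W_\nu$, with equality at $z=a_n$.

Expand $P=\sum_\alpha C_\alpha\prod_vb_{\alpha_v}(z_v)$, where $|\alpha|\le\deg P$. The change of basis from monomials is unitriangular, so some $C_\alpha$ has valuation $\val c_j$. Among the multi-indices that minimize $\val C_\alpha+\sum_v\kappa(\alpha_v)$, choose one that is minimal in the componentwise order, and set $z_v=a_{\alpha_v}$. The terms with index $\alpha'\not\le\alpha$ vanish at this point, and those with $\alpha'<\alpha$ have larger valuation than the term $\alpha$. Hence $\val P(z)$ equals the minimum, which is at most $\val c_j+\deg P/(q-1)$.

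For Eq.~\eqref{eq:mean}, let $\zeta$ be algebraic over $\mathbb Q_p$ and let $z$ be uniform in $W$. For each integer $n\ge0$, the points with $\val(z-\zeta)>n$ lie in one residue class modulo $p^{n+1}$. Therefore $\mathbb E\val(z-\zeta)\le\sum_{n\ge0}p^{-n-1}=1/(p-1)$. By factoring, the mean valuation of a polynomial of degree $n$ in one variable is at most that of its leading coefficient plus $n/(p-1)$. Applying this to one variable after another gives $\bar s\le\val c+\deg\Delta/(p-1)$. Finally, $\deg\Delta\le r(k-2)$.

\section{Derivation of Equation \eqref{eq:pack}}
\label{app:B}

We use three known facts about smooth projective geometrically connected curves over $\mathbb F_{p^2}$.
\begin{enumerate}
\item There is a sequence of such curves with genus $\mathsf g\to\infty$ and $n+1$ rational points, where $n/\mathsf g\to p-1$~\cite{GS}.
\item A curve of genus $\mathsf g$ has a closed point of every degree at least $4\mathsf g+3$ (Corollary 5.2.10 of Ref.~\cite{Stichtenoth}).
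\item Every such curve lifts to a smooth projective curve over $W_2$ (Expos\'e III, Section 7 of Ref.~\cite{SGA}).
\end{enumerate}
Take a curve from the sequence with $n\ge2$, and lift it. By Hensel's lemma, its rational points lift to $W_2$-points $P_0,\dots,P_n$. Choose a closed point of degree $\nu'=k(n+2\mathsf g-1)+1$. It lifts to a $W_\nu$-point $Q$, where $\nu=2\nu'$. Along the sequence,
\begin{equation}
\frac\nu n\to2k\Big(1+\frac2{p-1}\Big)\le6k .
\end{equation}

For $1\le j\le k$, let $\mathcal L_j$ be the module of functions on the lifted curve that are regular except for a pole of order at most $j(n+2\mathsf g-1)$ along $P_0$. This order exceeds $2\mathsf g-2$, so the first cohomology vanishes. Consequently $\mathcal L_j$ is a finite free $W_2$-module, and its reduction modulo $p$ is the corresponding Riemann--Roch space of the original curve.

Evaluation at $P_1,\dots,P_n$ maps $\mathcal L_1$ onto $W_2^n$, because it is onto modulo $p$ by the Riemann--Roch theorem. Let $\iota$ be a linear right inverse. Evaluation at $Q$ maps $\mathcal L_k$ to $W_\nu$. This map is injective modulo $p$, because a nonzero function with fewer than $\nu'$ poles cannot vanish at a closed point of degree $\nu'$. It therefore has a $W_2$-linear left inverse $\iota'$. Choose a $W$-linear map $\operatorname{pr}:W_2\to W$ with $\operatorname{pr}(1)=1$, and put
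\begin{equation}
\enc(w)=\iota(w)(Q),\qquad\dec(u)=\operatorname{pr}\sum_{i=1}^n\iota'(u)(P_i).
\end{equation}
For $j\le k$, the product $\iota(w_1)\cdots\iota(w_j)$ lies in $\mathcal L_k$, so $\iota'$ recovers it from its value at $Q$. Its value at $P_i$ is $w_{1,i}\cdots w_{j,i}$. This gives Eq.~\eqref{eq:pack} and proves Lemma~\ref{lem:pack}.

\end{document}
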